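\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\niceBV}{\mathcal{BV}}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\rmsch}{\operatorname{sch}}
\newcommand{\rmLip}{\operatorname{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\reg}{\operatorname{reg}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}

\title[Optimal conditions for Young integration]{Optimal conditions for
Young integration with respect to charges}
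\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give necessary and sufficient conditions for the existence of the
  multidimensional Young integral. On any bounded set of finite
  perimeter, functions with concave modulus of continuity $\varphi$ can
  be integrated against charges with modulus $\theta$ if and only if
  $\int_0^1 \varphi'\theta' < \infty$. For functions $g_i$ with moduli
  $\varphi_i$, the integral
  \[
  \int_B g_0 \diff g_1 \wedge \cdots \wedge \diff g_d
  \]
  can be defined if and only if
  $\int_0^1 \varphi_0' \cdots \varphi_d' < \infty$. We also find the
  exact condition when each $g_i$ has its own anisotropic modulus,
  quantitatively rougher than Lipschitz. It allows H\"older exponents
  whose sum is smaller than $d$. Finally, we answer a question of
  Ph.~Bouafia by constructing a H\"older charge with no H\"older
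  extension of the same exponent.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

L.~C.~Young \cite{Youn} proved that $\int f \diff g$ exists when the
H\"older exponents of $f$ and $g$ add up to more than $1$. R.~Z\"ust
\cite{Zust} defined $\int g_0 \diff g_1 \wedge \cdots \wedge \diff g_d$
over the cube $Q = [0,1]^d$ for $\gamma_i$-H\"older functions $g_i$ such
that
\begin{equation}
  \label{eq:zust}
  \gamma_0 + \cdots + \gamma_d > d.
\end{equation}
Ph.~Bouafia \cite{Boua} then showed that both are instances of one
theorem about charges, that is, continuous additive functions of sets of
finite perimeter. A $\beta$-H\"older function $f$ and a
$\gamma$-H\"older charge $\bomega$ on $Q$ have an indefinite integral
$f \cdot \bomega$ as soon as
\begin{equation}
  \label{eq:bouafia}
  \beta + d\gamma > d.
\end{equation}

The theory has since been carried to higher codimension
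\cite{Boua2, Boua3, ChanSing} and to domains of finite fractional
perimeter \cite{Boua3, Jaff}; see also
\cite{AlbeStepTrev, HajlMirrSchi} and the survey \cite{Boua4}. For
arbitrary H\"older data, these works keep \eqref{eq:zust} or its
analogue. Our purpose is to replace \eqref{eq:zust} and
\eqref{eq:bouafia} by conditions that are necessary and sufficient, for
general moduli of continuity and for regularity that depends on the
direction. As in \cite{Boua, Zust}, an integral is a multilinear map
that agrees with the Lebesgue integral on regular data and is continuous
along bounded, uniformly convergent sequences.

\subsection{Charges with a modulus}
Write $|B|$ and $\|B\|$ for the volume and perimeter of $B$. Given a
concave modulus $\theta$, we consider the charges such that
\[
|\bomega(B)| \leq C \|B\| \, \theta\left( \frac{|B|}{\|B\|} \right).
\]
Every strong charge satisfies such a bound. The $\gamma$-H\"older
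charges correspond to $\theta(t) = t^{d\gamma - (d-1)}$.
Theorem~\ref{thm:young} states that functions with concave modulus
$\varphi$ can be integrated against these charges if and only if
\begin{equation}
  \label{eq:main}
  \int_0^1 \varphi'(t) \theta'(t) \diff t < \infty.
\end{equation}
For power moduli this is \eqref{eq:bouafia}.

The theorem holds for charges defined on an arbitrary bounded set $A$ of
finite perimeter, and this is new for H\"older charges too. To treat
such sets, it was asked in \cite[5.4]{Boua} whether a $\gamma$-H\"older
charge on $A$ extends to a $\gamma$-H\"older charge on a cube.
Proposition~\ref{prop:noext} shows that the answer is negative in every
dimension $d \geq 2$. Our construction needs no extension of the charge.

\subsection{Differential forms}
When differentials are multiplied, so are the derivatives of their
moduli. If $g_i$ has modulus $\varphi_i$, then
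$\diff g_1 \wedge \cdots \wedge \diff g_d$ has the modulus $\theta$
given by $\theta' = \varphi_1' \cdots \varphi_d'$, and the Z\"ust
integral exists if and only if
\begin{equation}
  \label{eq:mainforms}
  \int_0^1 \varphi_0'(t) \cdots \varphi_d'(t) \diff t < \infty.
\end{equation}
The left-hand side is in fact the norm of the integral, up to factors
depending only on $d$ (Theorem~\ref{thm:forms}).

The classical way of refining \eqref{eq:zust} is a Dini condition, here
$\int_0^1 \varphi_0 \cdots \varphi_d \, t^{-d-1} \diff t < \infty$.
Conditions of this kind appear in dimension one in
\cite{Youn2, GoldZabr}, and in the two-dimensional sewing lemma of
\cite{StepTrev}. The Dini condition is strictly stronger than
\eqref{eq:mainforms}. Suppose for instance that, near $0$,
\[
\varphi_0(t) = \lvert\log t\rvert^{-b}, \qquad
\varphi_i(t) = t \lvert\log t\rvert^{b_i} \quad (1 \leq i \leq d),
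\]
with $b > 0$ and $b_i \geq 0$. Then \eqref{eq:mainforms} reads
$b > \sum b_i$, while the Dini condition reads $b > 1 + \sum b_i$. For
$d = 1$, our criterion is close to the duality theory of real
interpolation \cite{BrudKrug}, and we claim no priority in that case.

\subsection{Anisotropic regularity}
Condition \eqref{eq:zust} only sees the worst direction of each
function. In Section~\ref{sec:aniso} we assume that
$|g_i(x) - g_i(y)| \leq \rho_i(x-y)$, where $\rho_i$ has convex sublevel
sets. Their shapes and axes may vary with $i$ and with the scale.
Theorem~\ref{thm:aniso} shows that the integral exists exactly when an
explicit series of determinants converges. Its necessity part is the
most delicate result of the paper.

Suppose in particular that $g_i$ is $\gamma_{ij}$-H\"older in the
variable $x_j$, with $0 < \gamma_{ij} < 1$. Then the integral exists if
and only if
\begin{equation}
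  \label{eq:weights}
  \sum_{i=0}^d \min_{1 \leq j \leq d} \gamma_{ij} w_j > \sum_{j=1}^d w_j
  \qquad \text{for some } w_1, \dots, w_d > 0,
\end{equation}
and a single explicit inequality decides this
(Theorem~\ref{thm:holder}). Equal weights give \eqref{eq:zust}. If all
the functions have exponent $\beta_j$ in the variable $x_j$, the
criterion is
\[
\frac{1}{\beta_1} + \cdots + \frac{1}{\beta_d} < d+1.
\]
Thus it is the harmonic mean of the exponents, and not their minimum,
that must exceed $d/(d+1)$. In the plane, $(\beta_1, \beta_2) =
(3/5, 4/5)$ is allowed, although the sum in \eqref{eq:zust} is then
$9/5$.

We work in top degree only, and we do not consider integrals that depend
on additional data of rough path type. Theorems~\ref{thm:young}
and~\ref{thm:forms} cover all concave moduli, whereas
Theorem~\ref{thm:aniso} assumes the moduli to be rougher than Lipschitz
in a quantitative sense. We do not know the exact anisotropic criterion
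without that assumption.

Sections~\ref{sec:prelim} to~\ref{sec:forms} contain the constructions,
and Section~\ref{sec:optimal} proves that \eqref{eq:main} and
\eqref{eq:mainforms} are necessary. Section~\ref{sec:aniso} does not use
Sections~\ref{sec:charges} and~\ref{sec:young}.

\section{Preliminaries and Notations}
\label{sec:prelim}

\subsection{$BV$ functions and $BV$-sets}
The letter $C$ denotes a constant whose value may change, and
$\N = \{0, 1, \dots\}$. The total variation of $u \in L^1(\R^d)$ over
$\R^d$ is $\V u$. A \emph{$BV$-set} is a bounded measurable set $B$ with
$\|B\| = \V \ind_B < \infty$. From now on, $A \subset Q$ is a $BV$-set
of positive measure. We write $\niceBV(A)$ for its $BV$-subsets, and
$BV_\infty(A)$ for the bounded functions of bounded variation that
vanish outside $A$.

Besides the coarea formula \cite[5.5]{EvanGari}, we use two standard
inequalities. If $u \in BV_\infty(A)$ vanishes outside a slab of width
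$w$ and $h$ is Lipschitz on $A$, then
\begin{equation}
  \label{eq:BV}
  \|u\|_1 \leq \frac{w}{2} \V u, \qquad
  \V(hu) \leq \|h\|_\infty \V u + \rmLip(h) \|u\|_1.
\end{equation}
The \emph{thickness} of a non-negligible $B \in \niceBV(A)$ is
$\tau(B) = |B| / \|B\|$. By \eqref{eq:BV},
$\tau(B) \leq \frac12 \min(1, \diam B)$.

\subsection{Charges}
A \emph{charge} on $A$ is a map $\bomega \colon \niceBV(A) \to \R$,
additive on almost disjoint sets, such that $\bomega(B_p) \to 0$
whenever $|B_p| \to 0$ and $\sup \|B_p\| < \infty$. An example is
$g \diff\calL \colon B \mapsto \int_B g$, for $g \in L^1(A)$. The
charges for which
\[
\|\bomega\| = \sup_{|B| > 0} \frac{|\bomega(B)|}{\|B\|}
\]
is finite form a Banach space. The closure of
$\{g \diff\calL : g \in L^\infty(A)\}$ in it is the space $\rmsch(A)$ of
\emph{strong charges}. By the coarea formula, this space and its norm
are those of \cite{Boua}.

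\subsection{Moduli}
A \emph{modulus} is a nonzero continuous concave nondecreasing function
$\varphi$ on $[0, \infty)$ with $\varphi(0) = 0$. As only small scales
matter, we take it to be constant on $[1, \infty)$; thus $t^\beta$
stands for $\min(t,1)^\beta$. For a function $f$ on a set
$E \subset \R^d$, let
\[
[f]_\varphi = \sup_{x \neq y} \frac{|f(x) - f(y)|}{\varphi(|x-y|)},
\qquad
\|f\|_\varphi = \max\left\{ \frac{\|f\|_\infty}{\varphi(1)},
[f]_\varphi \right\}.
\]
This norm defines the space $C^\varphi(E)$. A sequence \emph{converges
boundedly} in $C^\varphi(E)$ if it is bounded there and converges
uniformly.

Dyadic scales are too numerous for a modulus that is nearly linear or
nearly constant. We use instead a classical discretization, which goes
back to Oskolkov \cite{Osko}; see also \cite{BrudKrug}.

\begin{Lemma}
  \label{lemma:scales}
  For each modulus $\varphi$ there is a finite or infinite sequence
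  $1 = s_0 > s_1 > \cdots$ of positive numbers such that
  $a_n = \varphi(s_n)$ and $L_n = a_n / s_n$ satisfy
  \[
  a_{n+1} \leq \frac{a_n}{2}, \qquad L_{n+1} \geq 2 L_n, \qquad
  \frac{\varphi(t)}{2} \leq \tilde\varphi(t) := \sum_n \min(a_n, L_n t)
  \leq 4 \varphi(t).
  \]
\end{Lemma}

\begin{proof}
  Let $s_{n+1}$ be the largest $s \in (0, s_n)$ with
  $\varphi(s) \leq a_n/2$ and $\varphi(s)/s \geq 2L_n$, and stop if
  there is none. Note that $s_{n+1} \leq s_n/4$. The terms of
  $\tilde\varphi(t)$ with $s_n \leq t$ add up to at most $2\varphi(t)$.
  So do the others, because $L_n \leq \varphi(t)/t$ when $s_n > t$.

  By maximality, $a_{n+1} = a_n/2$ or $L_{n+1} = 2L_n$. For
  $s_{n+1} \leq t \leq s_n$, this gives $\varphi(t) \leq 2a_{n+1}$ or
  $\varphi(t) \leq 2L_n t$, hence $\varphi(t) \leq 2\tilde\varphi(t)$.
  If $s_n$ is the last term, then $\varphi(t)/t < 2L_n$ for small $t$,
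  hence for all $t > 0$, and the lower bound holds on $(0, s_n]$ too.
\end{proof}

We have $\tilde\varphi' = \sum_n L_n \ind_{(0, s_n)}$ almost everywhere.
A nonincreasing function $w \geq 0$ on $(0,t)$ is a superposition of
indicators of intervals $(0,s)$. Therefore (this is Hardy's lemma)
\begin{equation}
  \label{eq:hardy}
  \frac12 \int_0^t \varphi' w \leq \int_0^t \tilde\varphi' w \leq
  4 \int_0^t \varphi' w.
\end{equation}
Given moduli $\varphi_1, \dots, \varphi_k$, with sequences $s_{i,n}$,
$a_{i,n}$, $L_{i,n}$, we apply this to one factor at a time and obtain
\begin{equation}
  \label{eq:multi}
  \sum_{n_1, \dots, n_k} \min(t, s_{1,n_1}, \dots, s_{k,n_k})
  \prod_{i=1}^k L_{i,n_i}
  = \int_0^t \tilde\varphi_1' \cdots \tilde\varphi_k'
  \asymp \int_0^t \varphi_1' \cdots \varphi_k',
\end{equation}
where $\asymp$ means equality up to a factor in $[2^{-k}, 4^k]$.

\subsection{Decomposition into Lipschitz functions}
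\label{e:infconv}
Let $f$ be bounded on $E$, with $|f(x) - f(y)| \leq e + N(x-y)$ for a
norm $N$ and a number $e \geq 0$. The inf-convolution
$F(x) = \inf_{y \in E} (f(y) + N(x-y))$ satisfies, on $E$,
\[
f - e \leq F \leq f, \qquad \|F\|_\infty \leq \|f\|_\infty, \qquad
|F(x) - F(y)| \leq N(x-y).
\]
A \emph{decomposition of size $M$} of $f$, relative to $\varphi$, is an
expansion $f = \sum_n f_n$ with $\|f_n\|_\infty \leq M a_n$ and
$\rmLip(f_n) \leq M L_n$.

\begin{Lemma}
  \label{lemma:decomp}
  Each $f \in C^\varphi(E)$ has a decomposition of size
  $6\|f\|_\varphi$ whose partial sums are bounded by $\|f\|_\infty$.
\end{Lemma}

\begin{proof}
  Assume $\|f\|_\varphi = 1$, and set $a_{n+1} = 0$ if $n$ is the last
  index. By Lemma~\ref{lemma:scales},
  \begin{equation}
    \label{eq:affine}
    \varphi(t) \leq 4(a_{n+1} + L_n t) \qquad \text{for all } t \geq 0.
  \end{equation}
  Let $F_n$ be the inf-convolution for $e = 4a_{n+1}$ and
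  $N = 4L_n |\cdot|$. Take $f_0 = F_0$ and $f_n = F_n - F_{n-1}$.
\end{proof}

\section{Charges with a Modulus}
\label{sec:charges}

\subsection{Definition}
For a modulus $\theta$, we let $\rmsch^\theta(A)$ be the space of
additive maps $\bomega \colon \niceBV(A) \to \R$ that vanish on
negligible sets and satisfy
\[
\|\bomega\|_\theta = \sup_{|B| > 0}
\frac{|\bomega(B)|}{\|B\| \, \theta(\tau(B))} < \infty.
\]
It contains $g \diff\calL$ for all $g \in L^\infty(A)$, since
$t \leq \theta(t)/\theta(1)$ on $[0,1]$. A sequence \emph{converges
boundedly} in $\rmsch^\theta(A)$ if it is bounded there and converges
for the norm $\|\cdot\|$.

When $\theta(t) = t^\alpha$ and $\alpha = d\gamma - (d-1) \in (0,1)$,
the condition reads $|\bomega(B)| \leq C \|B\|^{1-\alpha} |B|^\alpha$.
This is the definition of a $\gamma$-H\"older charge on $A$ in
\cite[3.9]{Boua}. For a charge on $Q$, it is equivalent to the bound
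$|\bomega(K)| \leq C|K|^\gamma$ on dyadic cubes
\cite[Theorem~3]{Boua}.

\subsection{Action on $BV$ functions}
It is known that charges act on bounded $BV$ functions
\cite{BuczDePaPfef}. We need a quantitative form of this fact.

\begin{Lemma}
  \label{lemma:action}
  Each $\bomega \in \rmsch^\theta(A)$ is a charge, and there is a unique
  linear functional on $BV_\infty(A)$, also written $\bomega$, such that
  $\bomega(\ind_B) = \bomega(B)$ and
  \begin{equation}
    \label{eq:action}
    |\bomega(u)| \leq \|\bomega\|_\theta \, \theta(s)
    \left( \V u + \frac{\|u\|_1}{s} \right) \qquad \text{for all } s > 0.
  \end{equation}
  Moreover $|\bomega(u)| \leq \|\bomega\| \V u$, and
  $(g \diff\calL)(u) = \int gu$ for $g \in L^\infty(A)$.
\end{Lemma}

\begin{proof}
  For indicators, \eqref{eq:action} follows from
  $\theta(t) \leq \theta(s)(1 + t/s)$. By additivity, $\bomega$ extends
  linearly to the span $S$ of the indicators, where
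  \[
  \bomega(u) = \int_0^\infty
  \big( \bomega(\{u > t\}) - \bomega(\{u < -t\}) \big) \diff t.
  \]
  The coarea formula gives both estimates on $S$. Since
  $\theta(s) \to 0$ as $s \to 0$, we have $\bomega(u_p) \to 0$ whenever
  $u_p \in S$, $\|u_p\|_1 \to 0$ and $\sup \V u_p < \infty$. In
  particular, $\bomega$ is a charge.

  Let $u \in BV_\infty(A)$. By the coarea formula, the variation of
  $p^{-1} \lfloor pu + z \rfloor$ has average $\V u$ over $z \in (0,1)$.
  So $u$ is a uniform limit of functions $u_p \in S$ with
  $\V u_p \leq \V u$. By the previous paragraph, $\lim \bomega(u_p)$
  exists, and it is the same for all sequences in $S$ with bounded
  variations that tend to $u$ in $L^1$. This limit is linear in $u$ and
  has the stated properties. Any functional satisfying \eqref{eq:action}
  is continuous along such sequences, whence uniqueness.
\end{proof}

\begin{Corollary}
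  \label{cor:approx}
  Each $\bomega \in \rmsch^\theta(A)$ is the limit of a boundedly
  convergent sequence $(g_p \diff\calL)$ with $g_p \in L^\infty(A)$. In
  particular, it is strong.
\end{Corollary}

\begin{proof}
  Assume $\|\bomega\|_\theta = 1$ and fix $s > 0$. By the Hahn--Banach
  theorem, $(u,u) \mapsto \bomega(u)$ extends to a functional on
  $BV_\infty(A) \times L^1(A)$ dominated by
  $(u,v) \mapsto \theta(s)(\V u + \|v\|_1/s)$. Its restriction to the
  second factor is given by a function $g$ such that
  \[
  \|g\|_\infty \leq \theta(s)/s, \qquad
  \|\bomega - g \diff\calL\| \leq \theta(s).
  \]
  Using the first bound if $\tau(B) \leq s$ and the second one
  otherwise, we get $\|g \diff\calL\|_\theta \leq 2$. Now let $s \to 0$.
\end{proof}

Conversely, any strong charge $\bomega$ lies in $\rmsch^\theta(A)$ for
the modulus given on $[0,1]$ by $\theta(t) = t + \inf_{g \in L^\infty}
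(\|\bomega - g \diff\calL\| + t\|g\|_\infty)$.

\subsection{A H\"older charge that does not extend}

\begin{Proposition}
  \label{prop:noext}
  Let $d \geq 2$ and $(d-1)/d < \gamma < 1$. There are a $BV$-set
  $A \subset Q$ and a $\gamma$-H\"older charge on $A$ that is not the
  restriction of a $\gamma$-H\"older charge on $Q$.
\end{Proposition}

\begin{proof}
  Let $\alpha = d\gamma - (d-1)$ and $K_k = [4^{-k}, 2 \cdot 4^{-k}]^d$
  for $k \geq 1$. Cut $K_k$ into $2^k$ parallel slices of width
  $8^{-k}$. Let $G_k \subset K_k$ be a union of relatively open slabs
  around the cuts, and let $A_k = K_k \setminus G_k$. The perimeters of
  $G_k$ and $A_k$ are at most $C 2^k 4^{-k(d-1)}$, however thin the
  slabs are. We may therefore arrange that
  \[
  |G_k| \leq |K_k|/2, \qquad
  \|G_k\|^{1-\alpha} |G_k|^\alpha \leq 4^{-k(d-1+\alpha)}.
  \]
  As $d \geq 2$, the set $A = \bigcup_k A_k$ has finite perimeter. Let
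  $g = 8^{k(1-\alpha)}$ on $A_k$.

  Let $B \in \niceBV(A)$. The components $P$ of $A$ have pairwise
  disjoint open neighborhoods, so $\sum_P \|B \cap P\| \leq \|B\|$. If
  $P \subset A_k$, then $|B \cap P| \leq 8^{-k} \|B \cap P\|$ by
  \eqref{eq:BV}. With H\"older's inequality,
  \[
  \int_B g \leq \sum_P \|B \cap P\|^{1-\alpha} |B \cap P|^\alpha
  \leq \|B\|^{1-\alpha} |B|^\alpha.
  \]
  Thus $g \diff\calL$ is a $\gamma$-H\"older charge on $A$. A
  $\gamma$-H\"older extension $\bomega$ to $Q$ would satisfy
  \[
  \tfrac12 \, 2^{k(1-\alpha)} 4^{-k(d-1+\alpha)} \leq \int_{A_k} g
  = \bomega(K_k) - \bomega(G_k) \leq C \, 4^{-k(d-1+\alpha)},
  \]
  which fails for large $k$.
\end{proof}

\section{The Young Integral}
\label{sec:young}

\subsection{Indefinite integral}

\begin{Theorem}
  \label{thm:young}
  Let $\varphi, \theta$ be moduli and $J(t) = \int_0^t \varphi'\theta'$.
  The condition $J(1) < \infty$ is necessary and sufficient for the
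  existence of a bilinear map
  \[
  C^\varphi(A) \times \rmsch^\theta(A) \to \rmsch(A) \colon
  (f, \bomega) \mapsto f \cdot \bomega
  \]
  such that:
  \begin{itemize}
  \item[(A)] $f \cdot (g \diff\calL) = fg \diff\calL$ for all
    $g \in L^\infty(A)$;
  \item[(B)] if $f_p \to f$ and $\bomega_p \to \bomega$ boundedly, then
    $\|f_p \cdot \bomega_p - f \cdot \bomega\| \to 0$.
  \end{itemize}
  This map is then unique and takes its values in $\rmsch^\theta(A)$.
  Furthermore, if $B \in \niceBV(A)$ has thickness $t$,
  \begin{equation}
    \label{eq:young}
    |(f \cdot \bomega)(B)| \leq \|\bomega\|_\theta
    \big( 2 \|f\|_\infty \|B\| \, \theta(t)
    + 72 \|f\|_\varphi \, |B| \, J(t) \big).
  \end{equation}
\end{Theorem}

\begin{proof}
  Necessity is proven in Section~\ref{sec:optimal}, and uniqueness
  follows from Corollary~\ref{cor:approx}. Suppose that $J(1) < \infty$.
  In the estimates we normalize $\|\bomega\|_\theta \leq 1$.

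  For a Lipschitz function $h$, set
  $(h \cdot \bomega)(B) = \bomega(h \ind_B)$. By \eqref{eq:BV} and
  \eqref{eq:action},
  \begin{equation}
    \label{eq:lip}
    |(h \cdot \bomega)(B)| \leq \theta(s) \left( \|h\|_\infty \|B\|
    + \rmLip(h) |B| + \frac{\|h\|_\infty |B|}{s} \right)
    \qquad (s > 0).
  \end{equation}
  Let $f = \sum f_n$ be a decomposition of size $M$, with partial sums
  $F_n$. The choice $s = s_n$ gives
  \begin{equation}
    \label{eq:term}
    |(f_n \cdot \bomega)(B)| \leq M L_n \theta(s_n)
    \big( s_n \|B\| + 2|B| \big) \leq 2M L_n \theta(s_n) \|B\|.
  \end{equation}
  On the other hand, by \eqref{eq:hardy},
  \begin{equation}
    \label{eq:sum}
    \sum_n L_n \theta(\min(s_n, t)) = \int_0^t \tilde\varphi' \theta'
    \leq 4 J(t).
  \end{equation}
  So the series $f \cdot \bomega = \sum_n f_n \cdot \bomega$ converges
  absolutely for the norm $\|\cdot\|$.

  To see that its sum does not depend on the decomposition, it suffices
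  to treat $f = 0$. The case of a finite sequence $(s_n)$ is trivial.
  Otherwise, $\|F_n\|_\infty \leq M a_n$ and $\rmLip(F_n) \leq 2ML_n$.
  As in \eqref{eq:term}, we get
  $\|F_n \cdot \bomega\| \leq 4M L_n \theta(s_n)$, which tends to $0$.
  Hence $f \cdot \bomega$ is well defined and bilinear. Property (A)
  holds because $F_n \to f$ uniformly.

  From now on we use the decompositions of Lemma~\ref{lemma:decomp}, so
  $M = 6\|f\|_\varphi$. Let $t = \tau(B)$, and let $m$ be the last index
  with $s_m > t$. By \eqref{eq:lip} with $s = t$,
  \[
  |(F_m \cdot \bomega)(B)| \leq 2 \|f\|_\infty \|B\| \, \theta(t)
  + 2M L_m \theta(t) |B|.
  \]
  For $n > m$ we have $s_n \|B\| \leq |B|$, so \eqref{eq:term} gives
  $|(f_n \cdot \bomega)(B)| \leq 3M L_n \theta(s_n) |B|$. Adding these
  bounds and using \eqref{eq:sum} proves \eqref{eq:young}. As
  $|B| \leq \|B\| \theta(t)/\theta(1)$, it follows that
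  $f \cdot \bomega \in \rmsch^\theta(A)$.

  By bilinearity, (B) reduces to two cases. In both, \eqref{eq:term}
  allows us to pass to the limit term by term. First, let $f_p \to 0$
  boundedly and $\|\bomega_p\|_\theta \leq 1$. For fixed $n$, the term
  $f_{p,n}$ of the decomposition of $f_p$ has bounded Lipschitz
  constant, and $\|f_{p,n}\|_\infty \leq 2\|f_p\|_\infty \to 0$. By
  \eqref{eq:lip}, $\limsup_p \|f_{p,n} \cdot \bomega_p\| \leq C\theta(s)$
  for all $s > 0$, so this limit is zero. Second, let $f$ be fixed and
  $\bomega_p \to 0$ boundedly. By Lemma~\ref{lemma:action} and
  \eqref{eq:BV},
  $\|f_n \cdot \bomega_p\| \leq (\|f_n\|_\infty + \rmLip(f_n))
  \|\bomega_p\| \to 0$.
\end{proof}

We write $\int_B f \, \bomega = (f \cdot \bomega)(B)$. For $A = Q$ and
power moduli, uniqueness shows that this is the integral of
\cite[Theorem~5]{Boua}.

\subsection{Young--Loeve estimate and the Pfeffer integral}
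The regularity of a non-negligible $BV$-set is
$\reg B = \tau(B) / \diam B \leq 1$.

\begin{Corollary}
  \label{cor:loeve}
  Suppose that $J(1) < \infty$. For each non-negligible
  $B \in \niceBV(A)$ and each $x \in A$ in the closure of $B$,
  \[
  \left| \int_B f \, \bomega - f(x) \bomega(B) \right| \leq
  74 \, [f]_\varphi \|\bomega\|_\theta \frac{J(\diam B)}{\reg B} |B|.
  \]
\end{Corollary}

\begin{proof}
  The construction commutes with restriction to $B$, and
  $1 \cdot \bomega = \bomega$. Apply \eqref{eq:young} on $B$ to
  $f - f(x)$, with $t = \tau(B)$. This function has norm at most
  $[f]_\varphi$. It is bounded on $B$ by
  $[f]_\varphi \varphi(\diam B) \leq [f]_\varphi \varphi(t) / \reg B$.
  Finally, $\varphi(t)\theta(t) \leq t J(t)$ by Chebyshev's integral
  inequality, since $\varphi'$ and $\theta'$ are nonincreasing.
\end{proof}

Consider disjoint sets $B_k \in \niceBV(A)$ with $\diam B_k < \delta$
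and $\reg B_k > \varepsilon$, tagged by points $x_k \in A$ of their
closures. Then
\[
\sum_k \left| \int_{B_k} f \, \bomega - f(x_k) \bomega(B_k) \right|
\leq 74 \, [f]_\varphi \|\bomega\|_\theta \, |A| \,
\frac{J(\delta)}{\varepsilon},
\]
which tends to $0$ with $\delta$. So the integral is a limit of
Riemann--Stieltjes sums. In the terminology of \cite[Section~5]{Boua},
if $A$ is essentially closed, then $f \cdot \bomega$ is the Pfeffer
indefinite integral of $f$, and constant gages suffice.

\subsection{Domains of infinite perimeter}
Let $\eta_\delta$ be a standard mollifier supported in the ball of
radius $\delta$. The next result applies in particular to the charge
$f \cdot \bomega$, and thereby defines $\int_E f \, \bomega$.

\begin{Proposition}
  \label{prop:rough}
  Let $\psi, \theta$ be moduli with $\int_0^1 \psi'\theta' < \infty$.
  Let $E \subset Q$ be measurable, with
  $|E \triangle (E+z)| \leq \psi(|z|)$ for $|z| \leq 1$, and set
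  $u_\delta = \ind_Q (\ind_E * \eta_\delta)$. Then
  $\lim_{\delta \to 0} \bomega(u_\delta)$ exists for each
  $\bomega \in \rmsch^\theta(Q)$. It equals $\bomega(E)$ if $E$ is a
  $BV$-set.
\end{Proposition}

\begin{proof}
  For $\delta \leq 1$ we have
  $\|u_\delta - \ind_E\|_1 \leq \psi(\delta)$ and
  $\V u_\delta \leq C \V(\ind_E * \eta_\delta) \leq C\psi(\delta)/\delta$.
  If $E$ is a $BV$-set, then $\V u_\delta$ is bounded and
  \eqref{eq:action} gives the result. Otherwise $\psi(\delta)/\delta$ is
  unbounded, so the sequences $s_n, a_n, L_n$ attached to $\psi$ are
  infinite. The numbers $\delta_n = a_{n+1}/L_n$ decrease to $0$. By
  \eqref{eq:affine}, $\psi(\delta) \leq 8a_n$ and
  $\psi(\delta)/\delta \leq 8L_n$ on $[\delta_n, \delta_{n-1}]$. By
  \eqref{eq:action} with $s = s_n$, the oscillation of
  $\bomega(u_\delta)$ on this interval is at most $C L_n \theta(s_n)$.
  These bounds are summable by \eqref{eq:sum}.
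\end{proof}

For $\theta(t) = t^\alpha$, we may take for $\psi$ the least concave
majorant of the $L^1$ modulus of continuity of $\ind_E$ on $[0,1]$,
whenever $\ind_E \in W^{1-\alpha,1}(\R^d)$. This recovers the domains of
finite fractional perimeter of \cite{Boua, Boua3, Jaff}.

\section{Differential Forms}
\label{sec:forms}

\subsection{Resolutions}
We use a setting that will also serve in Section~\ref{sec:aniso}. Let
$\rho \colon \R^d \to [0, \infty)$ be even and positive outside the
origin. Consider a finite or infinite sequence $(a_n, D_n)_{n \geq 0}$,
where $0 < a_{n+1} \leq a_n/2$ and $D_0 \subset D_1 \subset \cdots$ are
symmetric convex bodies. Put $|z|_n = \max_{\xi \in D_n} \xi \cdot z$.
The spaces $C^\rho(Q)$ and $C^\rho(\R^d)$ are defined by the norm
\[
\|g\|_\rho = \max\left\{ \frac{\|g\|_\infty}{a_0},
\sup_{x \neq y} \frac{|g(x) - g(y)|}{\rho(x-y)} \right\}.
\]
Bounded convergence has the same meaning as before. A
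\emph{decomposition of size $M$} is now an expansion $g = \sum_n g_n$
into Lipschitz functions such that $\|g_n\|_\infty \leq M a_n$ and
$\nabla g_n \in M a_n D_n$ almost everywhere. The last condition means
that $|g_n(x) - g_n(y)| \leq M a_n |x-y|_n$. We call $(a_n, D_n)$ a
\emph{resolution} of $\rho$ if:
\begin{itemize}
\item[(R1)] each $g \in C^\rho(Q)$ has a decomposition of size
  $C\|g\|_\rho$ whose partial sums are bounded by $\|g\|_\infty$;
\item[(R2)] $\sum_n a_n \min(1, |z|_n) \leq C\rho(z)$ for all
  $z \in \R^d$.
\end{itemize}
By (R2), the partial sums of a decomposition of size $M$, on $Q$ or on
$\R^d$, have norm at most $CM$. Lemmas~\ref{lemma:scales}
and~\ref{lemma:decomp} give a resolution of $\rho(z) = \varphi(|z|)$,
with absolute constants, in which $D_n$ is the ball of radius $1/s_n$.

A \emph{Z\"ust integral} for $(\rho_0, \dots, \rho_d)$ is a multilinear
map
\[
C^{\rho_0}(Q) \times \cdots \times C^{\rho_d}(Q) \to \rmsch(Q) \colon
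(g_0, \dots, g_d) \mapsto g_0 \diff g_1 \wedge \cdots \wedge \diff g_d
\]
such that:
\begin{itemize}
\item[(A)] on Lipschitz functions it coincides with
  \[
  T(g_0, \dots, g_d) = g_0 \det(\nabla g_1, \dots, \nabla g_d)
  \diff\calL;
  \]
\item[(B)] bounded convergence of the arguments implies convergence in
  $\rmsch(Q)$.
\end{itemize}
If the $\rho_i$ have resolutions, there is at most one such map, because
the partial sums of a decomposition are Lipschitz and converge
boundedly.

\subsection{Construction}
Given symmetric convex bodies $E_0, \dots, E_d$ and $0 \leq r \leq d$,
let
\[
U_r(E_0, \dots, E_d) = \max\big\{ \lvert\det (\xi_i)_{i \neq r}\rvert :
\xi_i \in E_i \big\}.
\]
This number does not depend on $E_r$. The next lemma is the integration
by parts that underlies the theory of distributional Jacobians; see for
instance \cite{BrezNguy}.

\begin{Lemma}
  \label{lemma:ibp}
  Fix $r$, and suppose that $E_0$ contains the ball of radius $c$
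  centered at $0$. Let $h_0, \dots, h_d$ be Lipschitz on $Q$, with
  $\|h_i\|_\infty \leq 1$ and $\nabla h_i \in E_i$ for $i \neq r$. Then
  \[
  \|T(h_0, \dots, h_d)\| \leq (1 + c^{-1}) \, U_r(E_0, \dots, E_d) \,
  \|h_r\|_\infty.
  \]
\end{Lemma}

\begin{proof}
  The case $r = 0$ follows from $|B| \leq \|B\|$. Let $r \geq 1$. By
  McShane extension, truncation and mollification, we may assume that
  the $h_i$ are smooth on $\R^d$ with the same bounds. For
  $u \in C^\infty_c(\R^d)$, Stokes' formula gives
  \[
  \int u h_0 \det(\nabla h_1, \dots, \nabla h_d) =
  - \int h_r \det(\nabla h_1, \dots, u \nabla h_0 + h_0 \nabla u, \dots,
  \nabla h_d),
  \]
  where the $r$-th column has been replaced. The new column belongs to
  $(|u| + |\nabla u|/c) E_0$. So the right-hand side is bounded by
  $\|h_r\|_\infty U_r (\|u\|_1 + \V u / c)$. Take
  $u = \ind_B * \eta_\delta$, with $\eta_\delta$ a mollifier, and let
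  $\delta \to 0$.
\end{proof}

Suppose that each $\rho_i$ has a resolution $(a_{i,n}, D_{i,n})_n$. For
a multi-index $\bn = (n_0, \dots, n_d)$, define
\[
W_r(\bn) = a_{0,n_0} \cdots a_{d,n_d} \,
U_r(D_{0,n_0}, \dots, D_{d,n_d}), \qquad
W(\bn) = \min_{0 \leq r \leq d} W_r(\bn).
\]

\begin{Proposition}
  \label{prop:suff}
  If $\sum_{\bn} W(\bn) < \infty$, the Z\"ust integral exists and has
  norm at most $C \sum_{\bn} W(\bn)$. Here $C$ depends only on $d$, the
  constants in \textup{(R1)} and the inradius of $D_{0,0}$.
\end{Proposition}

\begin{proof}
  Choose decompositions $g_i = \sum_n g_{i,n}$ of sizes $M_i$, and set
  \begin{equation}
    \label{eq:defforms}
    g_0 \diff g_1 \wedge \cdots \wedge \diff g_d =
    \sum_{\bn} T(g_{0,n_0}, \dots, g_{d,n_d}).
  \end{equation}
  By Lemma~\ref{lemma:ibp}, applied with the best $r$, the general term
  has norm at most $C M_0 \cdots M_d W(\bn)$. The series thus converges
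  absolutely in $\rmsch(Q)$, with the announced bound.

  Suppose that $g_r = 0$, and sum over $n_r$ with the other indices
  fixed. The partial sums of $\sum_n g_{r,n}$ tend uniformly to $0$, so
  the result is zero by Lemma~\ref{lemma:ibp}. It follows that
  \eqref{eq:defforms} is independent of the decompositions and
  multilinear. A Lipschitz function has a decomposition with a single
  term, which proves (A).

  For (B), we may assume that one argument tends to $0$ boundedly while
  the others stay bounded. With the decompositions of (R1), each piece
  of that argument tends uniformly to $0$. By Lemma~\ref{lemma:ibp},
  each term of \eqref{eq:defforms} tends to $0$, and dominated
  convergence applies.
\end{proof}

\subsection{Isotropic moduli}

\begin{Theorem}
  \label{thm:forms}
  Let $\varphi_0, \dots, \varphi_d$ be moduli. A Z\"ust integral exists
  on $C^{\varphi_0}(Q) \times \cdots \times C^{\varphi_d}(Q)$ if and
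  only if
  \[
  I = \int_0^1 \varphi_0' \cdots \varphi_d' < \infty.
  \]
  In that case its norm lies between $I/C$ and $CI$, where $C$ depends
  only on $d$. Furthermore,
  $\theta(t) = \int_0^t \varphi_1' \cdots \varphi_d'$ is a modulus,
  \begin{equation}
    \label{eq:jac}
    \|\diff g_1 \wedge \cdots \wedge \diff g_d\|_\theta \leq
    C \prod_{i=1}^d \|g_i\|_{\varphi_i},
  \end{equation}
  and $g_0 \diff g_1 \wedge \cdots \wedge \diff g_d$ is the Young
  integral $g_0 \cdot (\diff g_1 \wedge \cdots \wedge \diff g_d)$.
\end{Theorem}

\begin{proof}
  Necessity and the lower bound are proven in
  Section~\ref{sec:optimal}. Suppose that $I < \infty$. Since the
  $D_{i,n}$ are balls,
  \begin{equation}
    \label{eq:Wiso}
    W(\bn) = \min(s_{0,n_0}, \dots, s_{d,n_d}) \prod_{i=0}^d L_{i,n_i}.
  \end{equation}
  By \eqref{eq:multi}, $\sum W(\bn) \asymp I$, so
  Proposition~\ref{prop:suff} applies.

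  The function $\theta$ is finite because $\varphi_0'$ is bounded away
  from zero near $0$, and so it is a modulus. Take $g_0 = 1$ in
  \eqref{eq:defforms} and assume $\|g_i\|_{\varphi_i} \leq 1$ for
  $i \geq 1$. The trivial bound and Lemma~\ref{lemma:ibp}, with $E_0$
  the unit ball, give
  \[
  \left| \int_B \det(\nabla g_{1,n_1}, \dots, \nabla g_{d,n_d}) \right|
  \leq C \|B\| \min(\tau(B), s_{1,n_1}, \dots, s_{d,n_d})
  \prod_{i=1}^d L_{i,n_i}.
  \]
  Summing with \eqref{eq:multi} proves \eqref{eq:jac}. Finally,
  $\int_0^1 \varphi_0'\theta' = I$. By Theorem~\ref{thm:young} and
  \eqref{eq:jac}, the expression
  $g_0 \cdot (\diff g_1 \wedge \cdots \wedge \diff g_d)$ also defines a
  Z\"ust integral, and we conclude by uniqueness.
\end{proof}

For example, let $\varphi_i(t) = t^{\gamma_i} \lvert\log t\rvert^{-b_i}$
near $0$, with $0 < \gamma_i < 1$ and the critical relation
$\sum \gamma_i = d$. The integral exists if and only if $\sum b_i > 1$.

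\section{Necessity of the Conditions}
\label{sec:optimal}

\subsection{Mean values}
Our trigonometric polynomials have arbitrary frequencies in $\R^d$. The
constant term of such a polynomial $P$ is its mean value
$\langle P \rangle$. The function $y \mapsto \int_A P(x+y) \diff x$ has
mean value $|A| \langle P \rangle$, so
\begin{equation}
  \label{eq:average}
  \sup_{y \in \R^d} \left| \int_A P(x+y) \diff x \right| \geq
  |A| \, |\langle P \rangle|.
\end{equation}
Define
\[
\Lambda(\rho_0, \dots, \rho_d) = \sup
\big| \langle g_0 \det(\nabla g_1, \dots, \nabla g_d) \rangle \big|,
\]
the supremum being over real trigonometric polynomials $g_i$ in the unit
balls of $C^{\rho_i}(\R^d)$. By integration by parts, the mean value is
an alternating function of $g_0, \dots, g_d$, so $\Lambda$ is symmetric.

A Z\"ust integral is a bounded multilinear map, by (B). By (A) and
\eqref{eq:average}, its norm is at least $\Lambda/\|Q\| = \Lambda/(2d)$.
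It is therefore enough to bound $\Lambda$ from below.

\subsection{Lacunary series}
Lacunary series were used by Young and by Z\"ust
\cite[Section~3.2]{Zust} to show that their exponents are sharp. Here
each function oscillates at its own sequence of scales.

\begin{Proposition}
  \label{prop:lower}
  For all moduli $\varphi_0, \dots, \varphi_d$,
  \[
  I = \int_0^1 \varphi_0' \cdots \varphi_d' \leq
  C \Lambda(\varphi_0, \dots, \varphi_d),
  \]
  where $C$ depends only on $d$ and both sides may be infinite.
\end{Proposition}

\begin{proof}
  By \eqref{eq:multi}, $I$ is comparable to the sum of the terms
  \eqref{eq:Wiso}. After permuting the moduli, we may assume that the
  terms in which $s_{0,n_0}$ is the minimum make up at least a fraction
  $1/(d+1)$ of that sum. For $i \geq 1$, let $m_i(n)$ be the last index
  $m$ such that $s_{i,m} \geq s_{0,n}$. Since
  $\sum_{m \leq m_i(n)} L_{i,m} \leq 2 L_{i,m_i(n)}$,
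  \[
  I \leq C \sum_n a_{0,n} \prod_{i=1}^d L_{i,m_i(n)}.
  \]
  Fix an index $N$ of the sequence $(s_{0,n})$, and set
  \[
  g_0(x) = \sum_{n \leq N} a_{0,n} \prod_{i=1}^d
  \cos \frac{x_i}{s_{i,m_i(n)}}, \qquad
  g_i(x) = \sum_{m \leq m_i(N)} a_{i,m} \sin \frac{x_i}{s_{i,m}}.
  \]
  These are decompositions of size at most $\sqrt d$, so
  $\|g_i\|_{\varphi_i} \leq C$ on $\R^d$ for $0 \leq i \leq d$. The
  Jacobian matrix of $(g_1, \dots, g_d)$ is diagonal, and the
  orthogonality of cosines gives
  \[
  \langle g_0 \det(\nabla g_1, \dots, \nabla g_d) \rangle =
  2^{-d} \sum_{n \leq N} a_{0,n} \prod_{i=1}^d L_{i,m_i(n)}.
  \]
  Take the supremum over $N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:forms}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:young}]
  Suppose that $J(1) = \infty$. By Proposition~\ref{prop:lower} in
  dimension one, $|\langle f v' \rangle|$ is unbounded over
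  trigonometric polynomials of one variable with $\|f\|_\varphi \leq 1$
  and $\|v\|_\theta \leq 1$. We view $f$ and $v$ as functions of $x_1$.
  By \eqref{eq:average}, $\int_A f v'$ is unbounded over the same class.

  Let $B \in \niceBV(A)$ have thickness $t$, and let $\bar v(x_1)$ be
  the average of $v$ over $[x_1, x_1 + t]$. Then
  $|v - \bar v| \leq \theta(t)$ and $|\bar v'| \leq \theta(t)/t$, so
  \[
  \left| \int_B v' \right| \leq \|B\| \, \|v - \bar v\|_\infty
  + |B| \, \|\bar v'\|_\infty \leq 2 \|B\| \, \theta(t).
  \]
  Hence $\|v' \diff\calL\|_\theta \leq 2$. A bilinear map satisfying (A)
  is therefore unbounded, and cannot satisfy (B).
\end{proof}

\section{Anisotropic Moduli}
\label{sec:aniso}

\subsection{Definition}
An \emph{anisotropic modulus} is a continuous even function
$\rho \colon \R^d \to [0, \infty)$ with $\rho(0) = 0$, whose sublevel
sets are compact and convex, and such that, for some $\varepsilon > 0$,
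\begin{equation}
  \label{eq:rough}
  \rho(\lambda^{1+\varepsilon} z) \leq \lambda \rho(z) \qquad
  \text{for all } \lambda \geq 1, \ z \in \R^d.
\end{equation}
Such a function is positive outside the origin. It is nondecreasing
along rays, so $\varepsilon$ may be decreased at will. An example is
$\max_j |\ell_j(z)|^{\beta_j}$, for a basis $(\ell_j)$ of linear forms
and exponents $\beta_j \in (0,1)$.

For $n \in \N$, let $a_n = 2^{-n}$ and let $D_n$ be the polar body
\[
D_n = \{ \xi \in \R^d : |\xi \cdot z| \leq 1 \text{ whenever }
\rho(z) \leq 2^{-n} \}.
\]
The unit ball of $|\cdot|_n$ is then $\{\rho \leq 2^{-n}\}$, and
\eqref{eq:rough} gives
\begin{equation}
  \label{eq:growth}
  2^{1+\varepsilon} D_n \subset D_{n+1}.
\end{equation}

\begin{Lemma}
  \label{lemma:resolution}
  The sequence $(2^{-n}, D_n)$ is a resolution of $\rho$.
\end{Lemma}

\begin{proof}
  By \eqref{eq:rough}, $\rho(z) \leq 2^{-n} \max(1, |z|_n)$. For
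  $\|g\|_\rho = 1$, let $G_n$ be the inf-convolution
  of~\ref{e:infconv} with $e = 2^{-n}$ and $N = 2^{-n} |\cdot|_n$. By
  \eqref{eq:growth}, $G_0 + \sum_{n \geq 1} (G_n - G_{n-1})$ is a
  decomposition of size $2$. This proves (R1).

  In (R2), let $z \neq 0$. The terms with $2^{-n} < \rho(z)$ add up to
  at most $2\rho(z)$. If there are other terms, let $m$ be the last
  index with $2^{-m} \geq \rho(z)$. Then $|z|_m \leq 1$, and by
  \eqref{eq:growth},
  \[
  \sum_{n \leq m} 2^{-n} |z|_n \leq
  2^{-m} \sum_{n \leq m} 2^{-\varepsilon(m-n)} \leq C\rho(z). \qedhere
  \]
\end{proof}

\subsection{The criterion}
For multi-indices, $|\cdot|$ denotes the $\ell^1$ norm, and $\leq$ the
coordinatewise order.

\begin{Theorem}
  \label{thm:aniso}
  Let $\rho_0, \dots, \rho_d$ be anisotropic moduli, with polar bodies
  $D_{i,n}$. A Z\"ust integral exists for $(\rho_0, \dots, \rho_d)$ if
  and only if
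  \begin{equation}
    \label{eq:series}
    \sum_{\bn \in \N^{d+1}} 2^{-|\bn|} \min_{0 \leq r \leq d}
    \max\big\{ \lvert\det(\xi_i)_{i \neq r}\rvert :
    \xi_i \in D_{i,n_i} \big\} < \infty.
  \end{equation}
\end{Theorem}

The series is $\sum W(\bn)$, so sufficiency follows from
Lemma~\ref{lemma:resolution} and Proposition~\ref{prop:suff}. For
necessity we will superpose plane waves. Waves contribute to a mean
value only when their frequencies add up to zero, a constraint that does
not appear in \eqref{eq:series}. The next lemma shows that it costs only
a constant factor when the $d+1$ maxima are comparable.

\begin{Lemma}
  \label{lemma:resonance}
  Let $E_0, \dots, E_d$ be symmetric convex bodies such that the numbers
  $U_r = U_r(E_0, \dots, E_d)$ satisfy $\max U_r \leq 4 \min U_r$. Then
  there are $\xi_i \in E_i$ with
  \[
  \xi_0 + \cdots + \xi_d = 0, \qquad
  \lvert\det(\xi_1, \dots, \xi_d)\rvert \geq c_d \min_r U_r,
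  \]
  where $c_d > 0$ depends only on $d$.
\end{Lemma}

\begin{proof}
  For $\zeta = (\zeta_0, \dots, \zeta_d)$ in
  $E = E_0 \times \cdots \times E_d$, let
  $\Delta_r(\zeta) = \det(\zeta_i)_{i \neq r}$. Choose
  $\zeta^{(r)} \in E$ with $|\Delta_r(\zeta^{(r)})| = U_r$. On the
  simplex $S = \{\lambda \in [0,1]^{d+1} : \sum \lambda_k = 1\}$, each
  function
  \[
  P_r(\lambda) = U_r^{-1} \Delta_r\Big( \sum_k \lambda_k \zeta^{(k)} \Big)
  \]
  is a polynomial of degree at most $d$ with $\max_S |P_r| = 1$. Such
  polynomial functions on $S$ form a compact set, and a product of $d+1$
  of them is never identically zero. Hence
  $\max_S |P_0 \cdots P_d| \geq c$ for some $c > 0$ depending only on
  $d$. As no factor exceeds $1$ in absolute value, we obtain one point
  $\zeta \in E$ with $|\Delta_r(\zeta)| \geq c U_r$ for all $r$.

  Set $\xi_r = (-1)^r \Delta_r(\zeta) \zeta_r / \max_k U_k$. These
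  vectors add up to zero by Cramer's rule. The coefficient of $\zeta_r$
  has absolute value in $[c/4, 1]$. So $\xi_r \in E_r$ and
  $\lvert\det(\xi_1, \dots, \xi_d)\rvert \geq (c/4)^d c \, U_0$.
\end{proof}

It remains to show that the series is carried by multi-indices to which
the lemma applies, and that these use each amplitude of each function a
bounded number of times. We select them by the penalization that is used
in Ekeland's variational principle \cite{Ekel}.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:aniso}]
  Fix $\varepsilon \in (0, 1/d]$ such that \eqref{eq:rough} holds for
  every $\rho_i$. We prove that
  $\sum W(\bn) \leq C \Lambda(\rho_0, \dots, \rho_d)$, with $C$
  depending only on $d$ and $\varepsilon$.

  \emph{Step 1: truncation.} Fix $N \in \N$. For $n > N$, replace
  $D_{i,n}$ with the smaller body $2^{(1+\varepsilon)(n-N)} D_{i,N}$.
  This preserves \eqref{eq:growth} and (R2), and it does not change
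  $W(\bn)$ when $\max n_i \leq N$. So it suffices to bound the modified
  series independently of $N$. We keep the notations $W_r$ and $W$ for
  the modified quantities. The positive function $W$ is now bounded.
  Indeed, if $n_r$ is the largest coordinate of $\bn$, then
  \[
  W_r(\bn) \leq C_N \, 2^{\varepsilon \sum_{i \neq r} n_i - n_r}
  \leq C_N.
  \]
  Also, by \eqref{eq:growth},
  \begin{equation}
    \label{eq:gain}
    W_r(\bn) \geq 2^{\varepsilon |\bn - \bmm|} W_r(\bmm) \qquad
    \text{if } \bmm \leq \bn \text{ and } m_r = n_r.
  \end{equation}

  \emph{Step 2: reduction to peaks.} Call $\bmm \in \N^{d+1}$ a
  \emph{peak} if
  \begin{equation}
    \label{eq:peak}
    W(\bn) \leq 2^{\varepsilon |\bn - \bmm|/2} W(\bmm) \qquad
    \text{for all } \bn \in \N^{d+1}.
  \end{equation}
  Given $\bn$, the function
  $\bmm \mapsto 2^{-\varepsilon|\bn - \bmm|/2} W(\bmm)$ attains its
  maximum, since $W$ is bounded. A maximizer $\bmm$ is a peak by the
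  triangle inequality, and it satisfies
  $W(\bn) \leq 2^{-\varepsilon|\bn - \bmm|/2} W(\bmm)$. Summing over
  $\bn$,
  \begin{equation}
    \label{eq:sumpeaks}
    \sum_{\bn} W(\bn) \leq C \sum_{\bmm \text{ peak}} W(\bmm).
  \end{equation}

  \emph{Step 3: at a peak, the $W_r$ are comparable.} Let $\bmm$ be a
  peak, and obtain $\bn$ by adding $1$ to its $r$-th coordinate. For
  $k \neq r$, \eqref{eq:gain} and \eqref{eq:peak} give
  $W_k(\bn) \geq 2^\varepsilon W(\bmm) > W(\bn)$. Hence
  $W(\bn) = W_r(\bn) = W_r(\bmm)/2$. Using \eqref{eq:peak} again,
  \begin{equation}
    \label{eq:balanced}
    W_r(\bmm) \leq 4 W(\bmm) \qquad (0 \leq r \leq d).
  \end{equation}

  \emph{Step 4: few peaks share a coordinate.} Let $\bmm, \bmm'$ be
  peaks, and let $\bn$ be their coordinatewise maximum. Choose $r$ with
  $W(\bn) = W_r(\bn)$. Exchanging the peaks if necessary, we have
  $n_r = m_r$. Then
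  \[
  2^{\varepsilon|\bn - \bmm|} W(\bmm) \leq W_r(\bn) = W(\bn) \leq
  2^{\varepsilon|\bn - \bmm|/2} W(\bmm).
  \]
  This forces $\bn = \bmm$, that is, $\bmm' \leq \bmm$. The peaks are
  thus totally ordered. If in addition $m_i = m_i'$ for some $i$, then
  \eqref{eq:gain}, \eqref{eq:balanced} and \eqref{eq:peak} give
  \[
  2^{\varepsilon|\bmm - \bmm'|} W(\bmm') \leq W_i(\bmm) \leq 4 W(\bmm)
  \leq 4 \cdot 2^{\varepsilon|\bmm - \bmm'|/2} W(\bmm'),
  \]
  so $|\bmm - \bmm'| \leq 4/\varepsilon$. Consequently, at most
  $1 + 4/\varepsilon$ peaks have a given $i$-th coordinate.

  \emph{Step 5: superposition.} Let $\mathcal{P}$ be a finite set of
  peaks. For each $\bmm \in \mathcal{P}$, \eqref{eq:balanced} and
  Lemma~\ref{lemma:resonance} provide $\xi_i^{\bmm} \in D_{i,m_i}$ with
  \[
  \sum_{i=0}^d \xi_i^{\bmm} = 0, \qquad
  2^{-|\bmm|} \lvert\det(\xi_1^{\bmm}, \dots, \xi_d^{\bmm})\rvert
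  \geq c_d W(\bmm).
  \]
  Let $\sigma_i^{\bmm}$, for $1 \leq i \leq d$ and
  $\bmm \in \mathcal{P}$, be independent symmetric random signs. Put
  $\sigma_0^{\bmm} = \sigma_1^{\bmm} \cdots \sigma_d^{\bmm}
  \operatorname{sign} \det(\xi_1^{\bmm}, \dots, \xi_d^{\bmm})$, and
  \begin{align*}
    g_0(x) &= \sum_{\bmm \in \mathcal{P}} \sigma_0^{\bmm} 2^{-m_0}
    \cos(\xi_0^{\bmm} \cdot x), \\
    g_i(x) &= \sum_{\bmm \in \mathcal{P}} \sigma_i^{\bmm} 2^{-m_i}
    \sin(\xi_i^{\bmm} \cdot x) \qquad (1 \leq i \leq d).
  \end{align*}
  By Step~4, grouping the terms of $g_i$ according to $m_i$ yields a
  decomposition of size $1 + 4/\varepsilon$. By (R2),
  $\|g_i\|_{\rho_i} \leq C$ on $\R^d$, for $0 \leq i \leq d$ and every
  choice of signs.

  Expand $g_0 \det(\nabla g_1, \dots, \nabla g_d)$ multilinearly. A term
  has zero expectation unless its $d+1$ factors come from the same peak
  $\bmm$. In that case the $y_i = \xi_i^{\bmm} \cdot x$,
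  $1 \leq i \leq d$, are linear coordinates on $\R^d$, and
  $\cos(y_1 + \cdots + y_d) \cos y_1 \cdots \cos y_d$ has mean value
  $2^{-d}$. Therefore
  \[
  \mathbb{E} \langle g_0 \det(\nabla g_1, \dots, \nabla g_d) \rangle
  = 2^{-d} \sum_{\bmm \in \mathcal{P}} 2^{-|\bmm|}
  \lvert\det(\xi_1^{\bmm}, \dots, \xi_d^{\bmm})\rvert
  \geq \frac{c_d}{2^d} \sum_{\bmm \in \mathcal{P}} W(\bmm).
  \]
  The left-hand side is at most $C\Lambda(\rho_0, \dots, \rho_d)$. Since
  $\mathcal{P}$ is arbitrary, \eqref{eq:sumpeaks} concludes the proof.
\end{proof}

\subsection{Directional H\"older exponents}
Let $\gamma_{ij} \in (0,1)$ for $0 \leq i \leq d$ and $1 \leq j \leq d$,
and let $\rho_i(z) = \max_j |z_j|^{\gamma_{ij}}$. The space
$C^{\rho_i}(Q)$ consists of the functions that are
$\gamma_{ij}$-H\"older in each variable $x_j$, uniformly in the other
variables. Write $\Pi_r$ for the set of bijections from
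$\{0, \dots, d\} \setminus \{r\}$ to $\{1, \dots, d\}$, and set
\[
p_{ij} = \frac{1}{\gamma_{ij}}, \qquad
q_r = \max_{\pi \in \Pi_r} \prod_{i \neq r} p_{i\pi(i)}.
\]

\begin{Theorem}
  \label{thm:holder}
  The following are equivalent:
  \begin{itemize}
  \item[(A)] a Z\"ust integral exists for $(\rho_0, \dots, \rho_d)$;
  \item[(B)] condition \eqref{eq:weights} holds;
  \item[(C)] $\displaystyle \sum_{j=1}^d \max_{0 \leq i \leq d} p_{ij} q_i
    < \sum_{i=0}^d q_i$.
  \end{itemize}
\end{Theorem}

\begin{proof}
  Let $(e_j)$ be the canonical basis. The body $D_{i,n}$ is the convex
  hull of the vectors $\pm 2^{n p_{ij}} e_j$, and a determinant is
  maximized at extreme points. Thus $W(\bn) = 2^{\Psi(\bn)}$, where
  \[
  \Psi(y) = \min_r \max_{\pi \in \Pi_r} \sum_{i \neq r} p_{i\pi(i)} y_i
  - \sum_{i=0}^d y_i \qquad (y \in [0, \infty)^{d+1}).
  \]

  (C) $\Rightarrow$ (B). Take $w_j = \max_i p_{ij} q_i$, so that
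  $\min_j \gamma_{ij} w_j \geq q_i$.

  (B) $\Rightarrow$ (A). Let $v_i = \min_j \gamma_{ij} w_j$, so that
  $p_{ij} v_i \leq w_j$. Given $\bn$, choose $r$ for which
  $\lambda = n_r/v_r$ is maximal. Since $p_{ij} > 1$ and
  $n_i \leq \lambda v_i$,
  \[
  \Psi(\bn) \leq \max_{\pi \in \Pi_r} \sum_{i \neq r} (p_{i\pi(i)} - 1) n_i
  - n_r \leq \lambda \Big( \sum_j w_j - \sum_i v_i \Big) \leq -c|\bn|,
  \]
  with $c > 0$ independent of $\bn$. So \eqref{eq:series} holds.

  (A) $\Rightarrow$ (C). The function $\Psi$ is Lipschitz and positively
  homogeneous. If $\Psi(q) \geq 0$, then $W$ is bounded below at the
  lattice points near the ray through $q = (q_0, \dots, q_d)$, which
  contradicts \eqref{eq:series}. So $\Psi(q) < 0$. To deduce (C), it
  suffices to show that, for each $r$ and each $\pi \in \Pi_r$ realizing
  $q_r$,
  \begin{equation}
    \label{eq:cramer}
    p_{kj} q_k \leq p_{ij} q_i \qquad
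    \text{whenever } i \neq r, \ j = \pi(i), \ k \neq i.
  \end{equation}
  Indeed, this gives $\Psi(q) = \sum_j \max_i p_{ij} q_i - \sum_i q_i$.

  Inequality \eqref{eq:cramer} is a form of the tropical Cramer rule
  (see \cite{AkiaGaubGute}), and we recall the exchange argument. View
  bijections as matchings between rows and columns, the edge $(i,j)$
  having weight $p_{ij}$. Take the union, with multiplicities, of $\pi$
  and a matching realizing $q_k$. Replace the edge $(i,j)$ of $\pi$ with
  $(k,j)$. The product of the weights is now $q_r q_k p_{kj}/p_{ij}$. In
  this bipartite multigraph, rows $r$ and $i$ have degree $1$, and all
  other vertices have degree $2$. Coloring edges alternately along its
  path and cycles splits it into two matchings. Both cover all the
  columns, one misses row $r$, and the other misses row $i$. The product
  of the weights is therefore at most $q_r q_i$, which proves
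  \eqref{eq:cramer}.
\end{proof}

If $\gamma_{ij} = \gamma_i$ for all $j$, then $q_r$ is proportional to
$\gamma_r$ and (C) is Z\"ust's condition \eqref{eq:zust}. If
$\gamma_{ij} = \beta_j$ for all $i$, then the $q_r$ are equal and (C)
becomes $\sum_j 1/\beta_j < d+1$.

\end{document}
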